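\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Roman{problem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newenvironment{recall}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newenvironment{alphlist}{\begin{enumerate}[label={\upshape(\alph*)},itemsep=0pt,topsep=3pt]}{\end{enumerate}}
\newenvironment{romanlist}{\begin{enumerate}[label={\upshape(\roman*)},itemsep=0pt,topsep=3pt]}{\end{enumerate}}

\newcommand{\T}{\mathbb{T}}
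\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pol}{\triangleright}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\one}{\mathbf{1}}

\title{Non-reflexive Schwartz groups, and Fr\'echet spaces\\ without non-reflexive closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate how far Pontryagin duality extends beyond complete metrizable nuclear groups. We prove that:
\begin{alphlist}
\item a complete metrizable locally quasi-convex Schwartz group need not be reflexive;
\item such a group is reflexive if, for infinitely many $n$, the $n$-fold sums of small neighborhoods of zero can be covered by fewer than $2^n$ sets of size $n^{-4}$;
\item the bound $2^n$ cannot be relaxed to $2^{n^{1+\varepsilon}}$ for any $\varepsilon>0$.
\end{alphlist}
We also determine the power series spaces whose closed subgroups are all reflexive. Some of them are not nuclear, and the product of two of them may contain a non-reflexive closed subgroup.
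\end{abstract}

\section{Introduction}

This paper decides whether Pontryagin duality extends from nuclear groups to Schwartz groups.

Several classes of locally convex spaces have counterparts among abelian topological groups. Banaszczyk's nuclear groups include the locally compact abelian groups and the nuclear spaces, and they have a very satisfactory duality theory (cf.~\cite{Ban,Aus1}). The wider class of Schwartz groups was introduced by Au{\ss}enhofer, Chasco, Dom\'inguez, and Tarieladze \cite{ACDT}. It retains some of that theory. For instance, Glicksberg's theorem on weakly compact sets holds in every locally quasi-convex Schwartz group (cf.~\cite{Aus2}).

Throughout, groups are abelian and Hausdorff, vector spaces are real, $\N=\{0,1,2,\ldots\}$, and a \emph{neighborhood} is a neighborhood of zero. For $z\in\T:=\R/\Z$, let $\|z\|$ be the distance from $z$ to $0$, and let $\T_+:=\{z\mid \|z\|\le\frac14\}$. The group $\widehat G$ of continuous characters of $G$ carries the compact-open topology, and $\alpha_G\colon G\to\widehat{\widehat G}$ is the evaluation homomorphism.

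\begin{definition}
Let $G$ be a topological group. For $U\subseteq G$ and $n\geq 1$, put
\[
U^\pol:=\{\chi\in\widehat G\mid \chi(U)\subseteq\T_+\}
\quad\text{and}\quad
U_{(n)}:=\{x\in G\mid x,2x,\ldots,nx\in U\}.
\]
The \emph{quasi-convex hull} of $U$ is the set of all $x$ such that $\chi(x)\in\T_+$ for every $\chi\in U^\pol$, and $U$ is \emph{quasi-convex} if it equals its hull. The group $G$ is:
\begin{alphlist}
\item \emph{locally quasi-convex} if it has a base of quasi-convex neighborhoods;
\item \emph{reflexive} if $\alpha_G$ is a topological isomorphism;
\item a \emph{Schwartz group} if for every neighborhood $U$ there is a neighborhood $V$ that, for each $n$, is covered by finitely many translates of $U_{(n)}$.
\end{alphlist}
\end{definition}

\begin{examples}\label{ex:known}\mbox{}
\begin{alphlist}
\item Banach spaces, and more generally Fr\'echet spaces, are reflexive as groups (cf.~\cite{Smith} and \cite[\S15]{Ban}).
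\item For $1<p<\infty$, the integer-valued functions in $L^p[0,1]$ form a locally quasi-convex Polish group that is not reflexive (cf.~\cite[\S11]{Aus1}). It is not a Schwartz group.
\item The free abelian topological group on $[0,1]$ is a complete Schwartz group that is not reflexive (cf.~\cite{ACDT,Nic}). It is not metrizable.
\end{alphlist}
\end{examples}

In the positive direction, the benchmark is the following theorem of Banaszczyk and Au{\ss}enhofer. (Nuclear groups are defined in \S\ref{sect:prel}.)

\begin{theorem}[{\cite[\S17]{Ban}, \cite[\S20]{Aus1}}]\label{thm:BA}
Every complete metrizable nuclear group is reflexive. In particular, so is every closed subgroup of a nuclear Fr\'echet space.
\end{theorem}

This theorem leaves two questions. First, \emph{is every complete metrizable locally quasi-convex Schwartz group reflexive?} Neither of the counterexamples above belongs to this class. Second, \emph{must a Fr\'echet space be nuclear if all of its closed subgroups are reflexive?} For quotient groups in place of closed subgroups the answer is yes, because every non-nuclear Fr\'echet space has a Hausdorff quotient group whose points are not separated by characters (cf.~\cite[\S6]{Ban}). To the best of our knowledge, both questions have remained open. We answer both in the negative, and we locate the point at which duality breaks down.

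That point is described by covering numbers. We write $\Sigma_nS:=S+\cdots+S$ ($n$ summands). A set $P$ is \emph{$W$-small} if $P-P\subseteq W$, and $\cov(S,W)$ denotes the least number of $W$-small sets needed to cover $S$.

\begin{Ltheorem}\label{thm:A}
There is a connected, locally quasi-convex, Polish Schwartz group $G$ that is not reflexive. Moreover, for every neighborhood $U$ in $G$, every $\varepsilon>0$, and every integer $M\geq 1$, there is a neighborhood $V$ such that
\[
\cov(\Sigma_nV,U_{(n^M)})\le 2^{n^{1+\varepsilon}}\quad\text{for all sufficiently large } n.
\]
\end{Ltheorem}

Theorem~\ref{thm:A} is proved in \S\ref{sect:bad}. Our main positive result shows that the $\varepsilon$ in it cannot be removed, even along a subsequence.

\begin{definition}
A topological group is \emph{lean} if for every neighborhood $U$ there is a neighborhood $V$ such that $\cov(\Sigma_nV,U_{(n^4)})<2^n$ for infinitely many $n$.
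\end{definition}

\begin{Ltheorem}\label{thm:B}
If $G$ is a complete, locally quasi-convex, lean group, then $\alpha_G$ is bijective. If in addition $G$ is metrizable, then every closed subgroup of $G$ is reflexive.
\end{Ltheorem}

The classes in question are related as follows (Corollary~\ref{cor:classes}):
\[
\text{nuclear}\Longrightarrow\text{lean}\Longrightarrow\text{Schwartz}.
\]
Since nuclear groups are locally quasi-convex (cf.~\cite[\S8]{Ban}), Theorem~\ref{thm:B} contains Theorem~\ref{thm:BA}. Metrizability cannot be omitted from its second statement, as $\Z^{\mathfrak c}$ has a non-reflexive closed subgroup (cf.~\cite{FHS}). Covering numbers were used by Mityagin \cite{Mit} to characterize nuclear spaces. His condition concerns all small scales, whereas leanness concerns only a sequence of them.

The proof of Theorem~\ref{thm:B} occupies \S\ref{sect:lean}, and its digit expansions resemble those of \cite{DL}. Dikranjan and Luk\'acs control the quasi-convex hull of a null sequence $\{\pm\frac1{b_n}\}$ in $\T$ by expanding its points with digits $-1$, $0$, $1$, and testing these expansions against short integer combinations of characters (cf.~\cite[\S5]{DL}). Reflexivity is also a problem about hulls, because a character of $\widehat G$ lies in the bipolar of any neighborhood enlarged by finitely many points. We control this bipolar by two expansions with digits $-1$, $0$, $1$, one in $G$ and one in $\widehat G$. No analogue of the sequence $\{\frac1{b_n}\}$ is given in advance, so we select the bases of the expansions greedily. Leanness ensures that they are short.

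For Fr\'echet spaces, the results are best stated in terms of Kolmogorov widths. If $X$ and $Y$ are symmetric convex subsets of a vector space, then
\[
d_N(X,Y):=\inf\{\delta>0\mid X\subseteq L+\delta Y\text{ for some subspace $L$ with }\dim L\le N\}.
\]
Neighborhoods that appear in widths are assumed to be symmetric and convex.

\begin{Ltheorem}\label{thm:C}
Let $E$ be a Fr\'echet space.
\begin{alphlist}
\item If for every neighborhood $U$ there is a neighborhood $V$ with $\liminf N^6d_N(V,U)=0$, then all closed subgroups of $E$ are reflexive.
\item If the topology of $E$ is defined by Hilbertian seminorms and all closed subgroups of $E$ are reflexive, then for every $0<\theta<\frac12$ and every neighborhood $U$ there is a neighborhood $V$ with $\liminf N^\theta d_N(V,U)=0$.
\end{alphlist}
\end{Ltheorem}

For power series spaces, the gap between the two exponents disappears. Let $a=\{a_n\}_{n\ge1}$ be a non-decreasing unbounded sequence of non-negative reals, and let $r\in\{0,\infty\}$. The Fr\'echet--Schwartz space $\Lambda_r(a)$ consists of the sequences $x$ such that
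\[
|x|_t:=\Big(\sum_{n\geq 1} x_n^2\exp(2ta_n)\Big)^{1/2}<\infty\quad\text{for every } t<r.
\]
The space $\Lambda_0(a)$ is nuclear if and only if $\liminf a_n/\ln n=\infty$, and $\Lambda_\infty(a)$ is nuclear if and only if $\liminf a_n/\ln n>0$ (cf.~\cite[\S29]{MV}). Reflexivity of subgroups is governed by the \emph{upper} limit.

\begin{Ltheorem}\label{thm:D}
For $E=\Lambda_r(a)$, the following are equivalent:
\begin{romanlist}
\item all closed subgroups of $E$ are reflexive;
\item all closed subgroups of $E^\N$ are reflexive;
\item the closure of every path-connected subgroup of $E$ is a linear subspace;
\item either $r=0$ and $\limsup a_n/\ln n=\infty$, or $r=\infty$ and $\limsup a_n/\ln n>0$.
\end{romanlist}
\end{Ltheorem}

\begin{Ltheorem}\label{thm:E}
There are non-nuclear Fr\'echet spaces $E_1$ and $E_2$ such that all closed subgroups of $E_1^\N$ and of $E_2^\N$ are reflexive, while $E_1\times E_2$ has a closed subgroup that is not reflexive.
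\end{Ltheorem}

Consequently, among the classes of reflexive Polish groups that are closed under countable products and closed subgroups, there is no largest one. Theorems~\ref{thm:C}, \ref{thm:D}, and~\ref{thm:E} are proved in \S\ref{sect:frechet}.

We close the introduction with two problems that our methods leave open. The exponent $6$ in Theorem~\ref{thm:C}(a) is not optimized.

\begin{problem}
What is the infimum of the exponents that can replace $6$ in Theorem~\ref{thm:C}(a)? Does Theorem~\ref{thm:C}(b) hold for all Fr\'echet spaces, possibly with a smaller range of $\theta$?
\end{problem}

Banaszczyk and Grabowski \cite{BG} proved that connected closed subgroups of nuclear Fr\'echet spaces are linear subspaces. Condition (iii) of Theorem~\ref{thm:D} is a weaker property.

\begin{problem}
Is every connected closed subgroup of a lean Fr\'echet space a linear subspace?
\end{problem}

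\section{Preliminaries}\label{sect:prel}

Here we collect the facts about polars and widths that are needed later. The first one is standard, and it also underlies the digit estimates of \cite[\S5]{DL}.

\begin{lemma}\label{lem:mult}
If $z,2z,\ldots,mz\in\T_+$, then $\|z\|\le\frac1{4m}$. In particular, $\|\chi(w)\|\le\frac1{4m}$ whenever $\chi\in U^\pol$ and $w\in U_{(m)}$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m\ge2$ and $\|z\|\le\frac1{4(m-1)}$, then $m\|z\|\le\frac12$, and so $m\|z\|=\|mz\|\le\frac14$.
\end{proof}

\begin{theorem}[{\cite[\S\S1, 2, 14]{Ban}, \cite{Aus1}}]\label{thm:facts}
Let $G$ be a topological group.
\begin{alphlist}
\item For every neighborhood $U$, the set $U^\pol$ is compact in $\widehat G$, and its topology is that of pointwise convergence.
\item If $G$ is locally quasi-convex, then $\alpha_G$ is injective and open onto its image.
\item If $G$ is metrizable, then $\alpha_G$ is continuous.
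\item Locally convex spaces are locally quasi-convex, and local quasi-convexity is inherited by subgroups.
\end{alphlist}
\end{theorem}

\begin{definition}[{\cite[7.1]{Ban}}]\label{def:nuclear}
A group $G$ is \emph{nuclear} if for every neighborhood $U$, every $c>0$, and every $m\geq 1$, there are a vector space $E$, symmetric convex sets $X,Y\subseteq E$, a subgroup $K$ of $E$, and a homomorphism $\varphi\colon K\to G$ such that $d_N(X,Y)\le c(N+1)^{-m}$ for all $N\in\N$, the set $\varphi(K\cap X)$ is a neighborhood, and $\varphi(K\cap Y)\subseteq U$.
\end{definition}

\begin{lemma}\label{lem:width}
Let $X\subseteq Y$ be symmetric convex subsets of a vector space. If $\liminf N^6d_N(X,Y)=0$, then $\cov(nX,n^{-4}Y)<2^n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We may assume that $Y$ spans the space, so that its gauge $p$ is a seminorm. For infinitely many $N$, there is a subspace $L$ with $\dim L\le N$ and $X\subseteq L+\frac18N^{-6}Y$. Put $n:=\lfloor N^{6/5}\rfloor$ and $\rho:=\frac18n^{-4}$. Every point of $nX$ has the form $z+y$ with $z\in L$, $p(y)\le\frac n8N^{-6}\le\rho$, and $p(z)\le2n$.

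By the usual volume estimate, $\{z\in L\mid p(z)\le 2n\}$ is covered by at most $(1+4n/\rho)^N\le(1+32N^6)^N$ balls of radius $\rho$. The concentric balls of radius $2\rho$ cover $nX$, and they are $n^{-4}Y$-small. For large $N$, one has $(1+32N^6)^N<2^n$.
\end{proof}

\begin{corollary}\label{cor:classes}\mbox{}
\begin{alphlist}
\item A locally convex space that satisfies the hypothesis of Theorem~\ref{thm:C}(a) is lean.
\item Nuclear groups are lean, and lean groups are Schwartz groups.
\item Subgroups of lean groups are lean.
\end{alphlist}
\end{corollary}

\begin{proof}
(a) We may assume that $V\subseteq U$. By convexity, $\Sigma_nV=nV$ and $U_{(n^4)}=n^{-4}U$, so Lemma~\ref{lem:width} applies.

(b) Apply Definition~\ref{def:nuclear} with $c=\frac12$ and $m=7$. Then $X\subseteq Y$, because $d_0(X,Y)\le\frac12$. For $V:=\varphi(K\cap X)$, one has $\Sigma_nV\subseteq\varphi(K\cap nX)$. If $P$ is $n^{-4}Y$-small, then $\varphi(K\cap P)$ is $U_{(n^4)}$-small. Thus, the first statement follows from Lemma~\ref{lem:width}. The second one holds because $V\subseteq\Sigma_nV$, the sets $U_{(n)}$ decrease, and a $W$-small set lies in a translate of $W$.

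(c) Intersect $U$, $V$, and the covering sets with the subgroup.
\end{proof}

\section{Counterexamples}\label{sect:bad}

\begin{recall}{thm:A}
There is a connected, locally quasi-convex, Polish Schwartz group $G$ that is not reflexive. Moreover, for every neighborhood $U$ in $G$, every $\varepsilon>0$, and every integer $M\geq 1$, there is a neighborhood $V$ such that $\cov(\Sigma_nV,U_{(n^M)})\le 2^{n^{1+\varepsilon}}$ for all sufficiently large $n$.
\end{recall}

Let $\mathcal D_j$ be the family of the $2^j$ half-open dyadic subintervals of $[0,1)$ of length $2^{-j}$. A \emph{step function} is a linear combination of the indicator functions $\one_I$ of dyadic intervals.

Our obstruction to reflexivity is a null sequence whose bipolar contains a segment. The idea of lifting characters along a path goes back to Nickolas \cite{Nic}; see also \cite{Aus1}.

\begin{proposition}\label{prop:path}
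Let $G$ be a subgroup of a locally convex space $E$, and suppose that $\alpha_G$ is surjective. If $x$ is joined to $0$ by a path in $G$, then $\R x\subseteq G$.
\end{proposition}

\begin{proof}
Let $\gamma\colon[0,1]\to G$ be a path from $0$ to $x$. For a dyadic interval $I=[s,t)$, put $x_I:=\gamma(t)-\gamma(s)$. By uniform continuity, the $x_I$ form a null sequence. Hence, the set $C$ consisting of $0$, all $x_I$, and all $2x_I$ is compact.

For $z\in\T$, let $\lambda(z)$ be its representative in $(-\frac12,\frac12]$. For $\chi\in\widehat G$, put
\[
f_j(\chi):=\sum_{I\in\mathcal D_j}\lambda(\chi(x_I)).
\]
The map $\lambda$ is additive on pairs of points of norm at most $\frac18$. Since $x_I$ is the sum of the elements attached to the two halves of $I$, it follows that $f_{j+1}(\chi)=f_j(\chi)$ whenever $\|\chi(x_I)\|\le\frac18$ for all $I\in\mathcal D_{j+1}$. Thus, $f_j(\chi)$ is eventually equal to a constant $f(\chi)$. The same additivity shows that $f\colon\widehat G\to\R$ is a homomorphism.

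If $\chi\in C^\pol$, then $\|\chi(x_I)\|\le\frac18$ for every $I$ by Lemma~\ref{lem:mult}, and so $f(\chi)=f_0(\chi)=\lambda(\chi(x))$. As $C^\pol$ is a neighborhood in $\widehat G$, this shows that $f$ is continuous.

Let $r\in\R$. Then $\chi\mapsto rf(\chi)+\Z$ is a continuous character of $\widehat G$, and so it equals $\alpha_G(g)$ for some $g\in G$. If $u$ is a continuous linear functional on $E$ and $\chi=u|_G+\Z$, then $\lambda(\chi(x_I))=u(x_I)$ for all short $I$, and so $f(\chi)=u(x)$. Therefore, $u(g-rx)\in\Z$ for every $u$. By the Hahn--Banach theorem, $rx=g\in G$.
\end{proof}

\begin{corollary}\label{cor:path}
If the closure $G$ of a path-connected subgroup $H$ of a locally convex space is reflexive, then $G$ is a linear subspace.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:path}, $G$ contains the linear span of $H$, and hence it is the closure of that span.
\end{proof}

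We now modify Example~\ref{ex:known}(b) by imposing as much Besov-type smoothness as a jump discontinuity permits. For $\varphi\in L^1[0,1]$, let $P_j\varphi$ be obtained by averaging $\varphi$ over each member of $\mathcal D_j$. For $0<s<1$, put
\[
\nu_s(\varphi):=\|\varphi\|_1+\sup_{j\in\N}2^{js}\|\varphi-P_j\varphi\|_1 .
\]
These norms increase with $s$, and they are lower semicontinuous on $L^1[0,1]$. Consequently, the functions on which all of them are finite form a Fr\'echet space $B$. Let $B_\Z$ be the subgroup of integer-valued functions in $B$. It is closed in $B$, because the inclusion $B\to L^1[0,1]$ is continuous. For $\varphi\in B_\Z$, let $\varphi_j$ be the step function obtained by rounding $P_j\varphi$ to a nearest integer.

\begin{lemma}\label{lem:round}
Let $\varphi\in B_\Z$, $m\in\N$, and $0<t<s<1$. Then:
\begin{alphlist}
\item $\nu_t(\varphi-\varphi_m)\le6\cdot2^{-m(s-t)}\nu_s(\varphi)$;
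\item $\varphi_m$ is a sum of at most $6(m+1)2^{m(1-s)}\nu_s(\varphi)$ functions of the form $\pm\one_I$, where $I\in\mathcal D_0\cup\cdots\cup\mathcal D_m$.
\end{alphlist}
\end{lemma}

\begin{proof}
Put $R:=\nu_s(\varphi)$. Since $\varphi$ is integer-valued, $|P_j\varphi-\varphi_j|\le|P_j\varphi-\varphi|$ almost everywhere. Thus,
\begin{equation}\label{eq:round}
\|\varphi-\varphi_j\|_1\le2\|\varphi-P_j\varphi\|_1\le2\cdot2^{-js}R.
\end{equation}

(a) Put $\xi:=\varphi-\varphi_m$. If $j<m$, then $2^{jt}\|\xi-P_j\xi\|_1\le2^{mt}\cdot2\|\xi\|_1\le4\cdot2^{-m(s-t)}R$. If $j\ge m$, then $\xi-P_j\xi=\varphi-P_j\varphi$, and so $2^{jt}\|\xi-P_j\xi\|_1\le2^{-m(s-t)}R$. It remains to add the bound \eqref{eq:round} for $\|\xi\|_1$.

(b) By \eqref{eq:round}, the integer constant $\varphi_0$ satisfies $|\varphi_0|\le3R$, and $\|\varphi_j-\varphi_{j-1}\|_1\le6\cdot2^{-js}R$ for $j\geq 1$. The function $\varphi_j-\varphi_{j-1}$ takes a constant integer value on each member of $\mathcal D_j$. Hence, it is a sum of at most $6\cdot2^{j(1-s)}R$ functions $\pm\one_I$ with $I\in\mathcal D_j$. Now sum over $j\le m$.
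\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $G:=B_\Z$. As a closed subgroup of a Fr\'echet space, $G$ is complete, metrizable, and locally quasi-convex.

\emph{Step 1.} Let $\varphi$ be the indicator function of an interval of length $h$. It is non-constant on at most two members of $\mathcal D_j$, and so
\[
\|\varphi-P_j\varphi\|_1\le2\min\{h,2^{-j}\}\le2h^{1-s}2^{-js}.
\]
Thus, $\nu_s(\varphi)\le3h^{1-s}$, and $\tau\mapsto\one_{[0,\tau)}$ is a path in $G$ from $0$ to the constant function $1$. The subgroup generated by this path is path-connected, and it contains the countable group of integer-valued step functions. The latter is dense in $G$ by Lemma~\ref{lem:round}(a). Therefore, $G$ is connected and Polish. Since the constant function $\frac12$ is not in $G$, Proposition~\ref{prop:path} shows that $G$ is not reflexive.

\emph{Step 2.} Let $U$, $\varepsilon$, and $M$ be given. There are $0<t<1$ and $0<\rho<1$ such that $U$ contains $\{\varphi\in G\mid\nu_t(\varphi)\le\rho\}$. Pick $s\in(t,1)$ so close to $1$ that
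\[
\eta:=\frac{(M+1)(1-s)}{s-t}<\varepsilon,
\]
and put $V:=\{\varphi\in G\mid\nu_s(\varphi)\le1\}$. Given $n$, let $m$ be the least integer such that $12n\cdot2^{-m(s-t)}\le\rho n^{-M}$. Then $m=O(\ln n)$ and $2^{m(1-s)}=O(n^\eta)$.

Partition $\Sigma_nV$ according to the function $\varphi_m$. As $\nu_s\le n$ on $\Sigma_nV$, each class is $U_{(n^M)}$-small by Lemma~\ref{lem:round}(a). Each summand in Lemma~\ref{lem:round}(b) can be chosen in fewer than $2^{m+2}$ ways, even if the summand $0$ is allowed. Hence,
\[
\log_2\cov(\Sigma_nV,U_{(n^M)})\le6(m+1)(m+2)2^{m(1-s)}n=O(n^{1+\eta}\ln^2n),
\]
which is at most $n^{1+\varepsilon}$ for large $n$. In particular, $V$ is covered by finitely many translates of $U_{(n)}$ for every $n$, and so $G$ is a Schwartz group.
\end{proof}

The next result produces similar subgroups inside a prescribed space.

\begin{proposition}\label{prop:haar}
Let $E$ be a Fr\'echet space, $\{e_n\}_{n\ge1}\subseteq E$, and $0<\theta<\frac12$. Suppose that:
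\begin{romanlist}
\item some continuous seminorm $p_0$ satisfies $p_0(\sum c_ne_n)\ge(\sum c_n^2)^{1/2}$ for all finite sums;
\item $p(e_n)=O(n^\theta)$ for every continuous seminorm $p$.
\end{romanlist}
Then $E$ has a path-connected subgroup whose closure is neither a linear subspace nor reflexive.
\end{proposition}

\begin{proof}
Let $\{h_n\}_{n\ge1}$ be the orthonormal Haar basis of $L^2[0,1]$. Thus, $h_1=1$, and for $2^j<n\le2^{j+1}$ the function $h_n$ takes the values $\pm2^{j/2}$ on the two halves of a member of $\mathcal D_j$ and vanishes elsewhere. Let $T$ be the linear map from the step functions to $E$ such that $Th_n=e_n$. By (i), $p_0(T\varphi)\ge\|\varphi\|_2$.

For $I\in\mathcal D_m$, one has
\[
\one_I=2^{-m}\Big(h_1+\sum_{j<m}\pm2^{j/2}h_{n_j}\Big),\qquad\text{where } 2^j<n_j\le2^{j+1}.
\]
By (ii), every continuous seminorm $p$ therefore satisfies $p(T\one_I)\le C_p2^{-m(1/2-\theta)}$. An interval $[s,t)$ with dyadic endpoints is a disjoint union of dyadic intervals, at most two of each length. Hence, $p(T\one_{[s,t)})\le C_p'(t-s)^{1/2-\theta}$. Since $E$ is complete, $t\mapsto T\one_{[0,t)}$ extends from the dyadic rationals to a path in $E$ from $0$ to $e_1$.

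This path generates a path-connected subgroup. In its closure $G$, the images under $T$ of the integer-valued step functions are dense. For every such function $\varphi$,
\[
p_0(T\varphi-\tfrac12e_1)\ge\|\varphi-\tfrac12\|_2\ge\tfrac12.
\]
Thus, $e_1\in G$ but $\frac12e_1\notin G$. By Corollary~\ref{cor:path}, $G$ is not reflexive.
\end{proof}

\begin{corollary}
Every infinite-dimensional Banach space has a connected closed subgroup that is not reflexive.
\end{corollary}

\begin{proof}
By Dvoretzky's theorem and Mazur's construction of basic sequences (cf.~\cite{AK}), there are subspaces $X_j$ of dimension $2^j$, each $2$-isomorphic to a Euclidean space, such that $\|x_0+\cdots+x_j\|\le2\|x_0+\cdots+x_m\|$ whenever $j\le m$ and $x_i\in X_i$. In particular, $\|x_j\|\le4\|x_0+\cdots+x_m\|$.

Pick a basis $\{u_n\mid2^j\le n<2^{j+1}\}$ of $X_j$ such that $\|c\|_2\le\|\sum c_nu_n\|\le2\|c\|_2$, and put $e_n:=(j+1)u_n$ for these $n$. Then $\|e_n\|=O(\ln n)$, and for all finite sums,
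\[
\sum c_n^2\le16\sum_{j\geq 0}(j+1)^{-2}\Big\|\sum c_ne_n\Big\|^2\le36\Big\|\sum c_ne_n\Big\|^2 .
\]
Hence, Proposition~\ref{prop:haar} applies.
\end{proof}

\section{Expansions with digits $-1$, $0$, $1$ in lean groups}\label{sect:lean}

\begin{recall}{thm:B}
If $G$ is a complete, locally quasi-convex, lean group, then $\alpha_G$ is bijective. If in addition $G$ is metrizable, then every closed subgroup of $G$ is reflexive.
\end{recall}

Two lemmas prepare the proof. The first one supplies the expansions. It is an approximate form of the familiar argument with maximal dissociated sets (cf.~\cite[Chapter~4]{TV}). For elements $v_1,\ldots,v_d$ of a group, put
\[
D(v_1,\ldots,v_d):=\Big\{\sum_{i=1}^d\varepsilon_iv_i\ \Big|\ \varepsilon_i\in\{-1,0,1\}\Big\}.
\]

\begin{lemma}\label{lem:digits}
Let $S$ and $W$ be subsets of a group that contain $0$, with $W=-W$. If $\cov(\Sigma_nS,W)<2^n$, then there are $v_1,\ldots,v_n\in S$ such that $S\subseteq D(v_1,\ldots,v_n)+W$.
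\end{lemma}

\begin{proof}
Call a tuple $(v_1,\ldots,v_d)$ in $S$ \emph{free} if $\sum\varepsilon_iv_i\notin W$ for every non-zero $\varepsilon\in\{-1,0,1\}^d$. A free tuple of length $n$ would have $2^n$ subset sums in $\Sigma_nS$, no two of which lie in the same $W$-small set. So every free tuple has length less than $n$.

Take a free tuple $(v_1,\ldots,v_d)$ of maximal length, possibly empty, and let $x\in S$. The tuple $(v_1,\ldots,v_d,x)$ is not free, and a combination that witnesses this must involve $x$. Since $W=-W$, we get $x\in D(v_1,\ldots,v_d)+W$. Finally, put $v_i:=0$ for $d<i\le n$.
\end{proof}

The second lemma is a version of Kronecker's approximation theorem with bounds that are polynomial in the dimensions. Its proof follows the Fej\'er kernel method of Bohr and Jessen \cite{BJ}; compare the transference theorems in \cite{Ban93}. For $y\in\T^d$, we write $\|y\|:=\max\|y_i\|$.

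\begin{lemma}\label{lem:kron}
Let $y_1,\ldots,y_l\in\T^d$, $t_1,\ldots,t_l\in\T$, and $0<\delta\le\frac12$. Put $L:=128\,l^2$, and let $M\ge\delta^{-2}\,l\ln L$ be an integer. Suppose that for every $k\in\Z^l$ with $\max|k_j|<L$,
\[
\Big\|\sum_j k_jy_j\Big\|\le\delta\quad\Longrightarrow\quad\Big\|\sum_j k_jt_j\Big\|\le\frac18 .
\]
Then there is $c\in\Z^d$ such that $\max|c_i|\le M$ and $\sum_j\|c\cdot y_j-t_j\|\le\frac1{16}$.
\end{lemma}

\begin{proof}
Write $\omega(z):=\exp(2\pi iz)$. We use the Fej\'er kernel
\[
\Phi(z):=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)\omega(kz)=\frac{\sin^2(\pi Lz)}{L\sin^2(\pi z)}
\]
and the trigonometric polynomial
\[
b(y):=\prod_{i=1}^d\cos^{2M}(\pi y_i)=\sum_{\max|c_i|\le M}\beta(c)\,\omega(c\cdot y).
\]
The functions $\Phi$ and $b$ and the coefficients $\beta(c)$ are non-negative. For $k\in\Z^l$ with $\max|k_j|<L$, put $w(k):=\prod_j(1-|k_j|/L)$, $y(k):=\sum k_jy_j$, and $t(k):=\sum k_jt_j$. Note that $\sum_kw(k)=L^l$. For every $J\subseteq\{1,\ldots,l\}$, expanding the kernels gives
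\begin{equation}\label{eq:expand}
\sum_c\beta(c)\prod_{j\in J}\Phi(c\cdot y_j-t_j)=\sum_{\operatorname{supp}k\subseteq J}w(k)\,b(y(k))\,\omega(-t(k)).
\end{equation}
Put
\[
\mu(c):=\beta(c)\prod_{j=1}^l\Phi(c\cdot y_j-t_j),\qquad Z:=\sum_c\mu(c),\qquad Z_0:=\sum_kw(k)\,b(y(k)).
\]
The term $k=0$ shows that $Z_0\ge1$.

We first bound $Z$ from below. If $\|y(k)\|>\delta$, then
\[
b(y(k))\le\cos^{2M}(\pi\delta)\le\exp(-\pi^2M\delta^2)\le L^{-2l}.
\]
So these $k$ contribute at most $L^{-l}<\frac1{10}$ to $Z_0$. For all other $k$, the hypothesis gives $\cos(2\pi t(k))\ge1/\sqrt2$. Taking real parts in \eqref{eq:expand} with $J=\{1,\ldots,l\}$, we obtain
\[
Z\ge\frac1{\sqrt2}\Big(Z_0-\frac1{10}\Big)-\frac1{10}\ge\frac{Z_0}2 .
\]

Next, fix $j$. Since $\Phi(z)\sin^2(\pi z)\le1/L$, identity \eqref{eq:expand} with $J=\{1,\ldots,l\}\setminus\{j\}$ yields
\[
\sum_c\mu(c)\sin^2\big(\pi(c\cdot y_j-t_j)\big)\le\frac{Z_0}L\le\frac{2Z}L .
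\]
Summing over $j$, we find $c$ with $\mu(c)>0$ and $\sum_j\sin^2(\pi(c\cdot y_j-t_j))\le2l/L=\frac1{64\,l}$. The conclusion follows from $\|z\|\le\frac12|\sin(\pi z)|$ and the Cauchy--Schwarz inequality.
\end{proof}

The next proposition is the heart of the proof. Approximation on polars is also the basis of Grothendieck's completeness theorem, whose analogue for groups was studied in \cite{BCMT}.

\begin{proposition}\label{prop:approx}
Let $G$ be a lean group, $\psi$ a continuous character of $\widehat G$, and $U$ a neighborhood in $G$. Then there is $g\in G$ such that $\psi(\chi)-\chi(g)\in\T_+$ for every $\chi\in U^\pol$.
\end{proposition}

\begin{proof}
We may assume that $U=-U$. Put $K:=U^\pol$, which is symmetric and contains $0$. Let $V$ be provided by the definition of leanness.

By Theorem~\ref{thm:facts}(a), the restriction of $\psi$ to $V^\pol$ is continuous in the topology of pointwise convergence. By Lemma~\ref{lem:mult}, the polars of finite sets form a base at zero for that topology. Thus, there is a finite set $F\subseteq G$ such that
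\begin{equation}\label{eq:hull}
\psi\big((V\cup F)^\pol\big)\subseteq\T_+ .
\end{equation}
For $n\geq 2$, put
\[
d:=2n,\quad\delta:=\frac1{32n},\quad q:=n^6,\quad l:=\lfloor d\log_2q\rfloor+1,\quad L:=128\,l^2,\quad M:=n^4 .
\]
Since $l=O(n\ln n)$, all sufficiently large $n$ satisfy
\begin{equation}\label{eq:param}
|F|\le n,\qquad lL\le\frac{n^4}4,\qquad M\ge\delta^{-2}\,l\ln L,\qquad\frac1q\le\delta,\qquad\frac{dM}q\le\frac1{16}.
\end{equation}
Fix such an $n$ for which, in addition, $\cov(\Sigma_nV,U_{(n^4)})<2^n$.

\emph{Step 1: Expansions in $G$.} Apply Lemma~\ref{lem:digits} to $V$ and $U_{(n^4)}$, and append the elements of $F$ and some zeros to the resulting tuple. This gives $v_1,\ldots,v_d\in G$ such that
\[
V\cup F\subseteq D(v_1,\ldots,v_d)+U_{(n^4)} .
\]
Define $\Theta\colon\widehat G\to\T^d$ by $\Theta(\chi):=(\chi(v_1),\ldots,\chi(v_d))$. We claim that
\begin{equation}\label{eq:test}
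\chi\in\Sigma_{lL}K\ \text{ and }\ \|\Theta(\chi)\|\le\delta\quad\Longrightarrow\quad\|\psi(\chi)\|\le\tfrac18 .
\end{equation}
Indeed, for such a $\chi$ and every $x\in V\cup F$, the expansion of $x$, Lemma~\ref{lem:mult}, and \eqref{eq:param} give
\[
\|\chi(x)\|\le d\delta+\frac{lL}{4n^4}\le\frac1{16}+\frac1{16}=\frac18 .
\]
So both $\chi$ and $2\chi$ belong to $(V\cup F)^\pol$. Now \eqref{eq:test} follows from \eqref{eq:hull} and Lemma~\ref{lem:mult}.

\emph{Step 2: Expansions in $\widehat G$.} Put $W:=\{\chi\in\widehat G\mid\|\Theta(\chi)\|\le1/q\}$. Cutting $\T^d$ into cubes of side $1/q$ shows that $\cov(\widehat G,W)\le q^d<2^l$. By Lemma~\ref{lem:digits}, there are $\chi_1,\ldots,\chi_l\in K$ such that
\[
K\subseteq D(\chi_1,\ldots,\chi_l)+W .
\]

\emph{Step 3: Choice of $g$.} Put $y_j:=\Theta(\chi_j)$ and $t_j:=\psi(\chi_j)$. If $\max|k_j|<L$, then $\sum k_j\chi_j\in\Sigma_{lL}K$. Thus, \eqref{eq:test} shows that the hypothesis of Lemma~\ref{lem:kron} holds. Let $c\in\Z^d$ be given by that lemma, and put $g:=\sum c_iv_i$. Then $\chi_j(g)=c\cdot y_j$, and so
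\[
\sum_{j=1}^l\|\psi(\chi_j)-\chi_j(g)\|\le\frac1{16}.
\]

Let $\chi\in K$. By Step 2, $\chi=\sum\varepsilon_j\chi_j+\zeta$ with $\varepsilon_j\in\{-1,0,1\}$ and $\zeta\in W$. Here $\zeta\in\Sigma_{l+1}K\subseteq\Sigma_{lL}K$ and $\|\Theta(\zeta)\|\le1/q\le\delta$, so $\|\psi(\zeta)\|\le\frac18$ by \eqref{eq:test}. Moreover, $\|\zeta(g)\|\le dM/q\le\frac1{16}$. Therefore,
\[
\|\psi(\chi)-\chi(g)\|\le\frac1{16}+\frac18+\frac1{16}=\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\psi$ be a continuous character of $\widehat G$. For each neighborhood $U$, let $g_U$ be given by Proposition~\ref{prop:approx}. By Lemma~\ref{lem:mult},
\begin{equation}\label{eq:net}
\chi,2\chi,\ldots,m\chi\in U^\pol\quad\Longrightarrow\quad\|\psi(\chi)-\chi(g_U)\|\le\frac1{4m}.
\end{equation}

Let $O$ be a quasi-convex neighborhood, let $U,U'\subseteq O_{(2)}$ be neighborhoods, and let $\chi\in O^\pol$. Then $\chi$ and $2\chi$ lie in both $U^\pol$ and $U'^{\pol}$, and so $\chi(g_U-g_{U'})\in\T_+$ by \eqref{eq:net}. As $O$ is quasi-convex, $g_U-g_{U'}\in O$. Thus, $\{g_U\}$ is a Cauchy net, and it converges to some $g\in G$.

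For fixed $\chi\in\widehat G$ and $m$, the premise of \eqref{eq:net} holds for all sufficiently small $U$. Hence, $\psi(\chi)=\chi(g)$, that is, $\psi=\alpha_G(g)$. By Theorem~\ref{thm:facts}(b), $\alpha_G$ is therefore an open bijection. If $G$ is metrizable, then $G$ is reflexive by Theorem~\ref{thm:facts}(c). Finally, all the hypotheses pass to closed subgroups, by Theorem~\ref{thm:facts}(d) and Corollary~\ref{cor:classes}(c).
\end{proof}

\section{Fr\'echet spaces without non-reflexive closed subgroups}\label{sect:frechet}

\begin{recall}{thm:C}
Let $E$ be a Fr\'echet space.
\begin{alphlist}
\item If for every neighborhood $U$ there is a neighborhood $V$ with $\liminf N^6d_N(V,U)=0$, then all closed subgroups of $E$ are reflexive.
\item If the topology of $E$ is defined by Hilbertian seminorms and all closed subgroups of $E$ are reflexive, then for every $0<\theta<\frac12$ and every neighborhood $U$ there is a neighborhood $V$ with $\liminf N^\theta d_N(V,U)=0$.
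\end{alphlist}
\end{recall}

\begin{recall}{thm:D}
For $E=\Lambda_r(a)$, the following are equivalent:
\begin{romanlist}
\item all closed subgroups of $E$ are reflexive;
\item all closed subgroups of $E^\N$ are reflexive;
\item the closure of every path-connected subgroup of $E$ is a linear subspace;
\item either $r=0$ and $\limsup a_n/\ln n=\infty$, or $r=\infty$ and $\limsup a_n/\ln n>0$.
\end{romanlist}
\end{recall}

\begin{recall}{thm:E}
There are non-nuclear Fr\'echet spaces $E_1$ and $E_2$ such that all closed subgroups of $E_1^\N$ and of $E_2^\N$ are reflexive, while $E_1\times E_2$ has a closed subgroup that is not reflexive.
\end{recall}

Each of these theorems feeds into the next. We begin with a standard comparison of widths.

\begin{lemma}\label{lem:gelfand}
Let $p\le p'$ be seminorms on a vector space $E$ with unit balls $U$ and $U'$, where $p'$ is Hilbertian. If $p\le\delta p'$ on a subspace $X$ of codimension at most $N$, then $d_N(U',U)\le\delta$.
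\end{lemma}

\begin{proof}
Let $H$ be the Hilbert space obtained by completing $E/\ker p'$. Then $p$ induces a continuous seminorm on $H$. The closure $\overline X$ of the image of $X$ has codimension at most $N$, and $p\le\delta\|\cdot\|$ on $\overline X$. So every point of the unit ball of $H$ is within $p$-distance $\delta$ of the unit ball of $\overline X{}^\perp$. Approximating an orthonormal basis of $\overline X{}^\perp$ by elements of $E$, we obtain $d_N(U',U)\le\delta+\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Combine Corollary~\ref{cor:classes}(a) with Theorem~\ref{thm:B}.

(b) Suppose that the conclusion fails for $\theta$ and $U$, and fix $\eta\in(\theta,\frac12)$. Let $p_0\le p_1\le\cdots$ be Hilbertian seminorms whose unit balls $U_k$ form a base of neighborhoods, with $U_0\subseteq U$. Since $d_N(U_k,U_0)\ge d_N(U_k,U)$, there are $N_0<N_1<\cdots$ such that
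\[
d_N(U_k,U_0)>(N+1)^{-\eta}\quad\text{for all }N\ge N_k .
\]
In particular, $E/\ker p_0$ is infinite-dimensional, so we can choose $p_0$-orthonormal vectors $e_1,\ldots,e_{N_0}$.

Suppose that $e_1,\ldots,e_N$ have been chosen, where $N_k\le N<N_{k+1}$, and let $X$ be their $p_0$-orthogonal complement. By Lemma~\ref{lem:gelfand}, the inequality $p_0\le(N+1)^{-\eta}p_k$ fails somewhere on $X$. Hence, there is $e_{N+1}\in X$ with $p_0(e_{N+1})=1$ and $p_k(e_{N+1})<(N+1)^\eta$.

The resulting sequence is $p_0$-orthonormal, and $p_k(e_n)\le n^\eta$ for all $n>N_k$. By Proposition~\ref{prop:haar}, $E$ has a non-reflexive closed subgroup, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The implication (ii) $\Rightarrow$ (i) is clear, and (i) $\Rightarrow$ (iii) is Corollary~\ref{cor:path}. Below, $u_n$ is the $n$-th unit vector, and $U_t$ is the unit ball of $|\cdot|_t$.

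(iii) $\Rightarrow$ (iv): Suppose that (iv) fails. If $r=0$, then there is $C>0$ such that $a_n\le C\ln n$ for all large $n$, and we put $s:=-\frac1{4C}$. If $r=\infty$, then $a_n=o(\ln n)$, and we put $s:=0$. The vectors $e_n:=\exp(-sa_n)u_n$ are orthonormal for $|\cdot|_s$. In both cases, for each $t<r$ and all large $n$,
\[
|e_n|_t=\exp((t-s)a_n)\le n^{1/4}.
\]
By Proposition~\ref{prop:haar}, (iii) fails.

(iv) $\Rightarrow$ (ii): The sets $U:=(\rho U_s)^k\times E\times E\times\cdots$, where $\rho>0$, $s<r$, and $k\geq 1$, form a base of neighborhoods in $E^\N$. By (iv), there is $t\in(s,r)$ such that $(t-s)a_N\ge7\ln N$ for infinitely many $N$. For these $N$,
\[
U_t\subseteq\operatorname{span}\{u_1,\ldots,u_N\}+\exp(-(t-s)a_N)U_s\subseteq\operatorname{span}\{u_1,\ldots,u_N\}+N^{-7}U_s .
\]
Consequently, $V:=(\rho U_t)^k\times E\times E\times\cdots$ satisfies $d_{kN}(V,U)\le N^{-7}$ for infinitely many $N$. Thus, Theorem~\ref{thm:C}(a) applies to $E^\N$.
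\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $N_0:=0$, and $N_j:=2^{j!}$ for $j\ge1$. Split the positive integers into the blocks $(N_j,N_{j+1}]$. Let $a$ be the increasing enumeration of the numbers $\ln n$ with $n$ in a block of even index $j$, and let $a'$ be the same for the blocks of odd index. Put $E_1:=\Lambda_0(a)$ and $E_2:=\Lambda_0(a')$.

In the sequence to which it belongs, the first term coming from the block $(N_{j+1},N_{j+2}]$ has index at most $N_j+1$, and its value exceeds $\ln N_{j+1}$. Since $\ln N_{j+1}/\ln(N_j+1)\to\infty$, both $a$ and $a'$ satisfy condition (iv) of Theorem~\ref{thm:D}. So all closed subgroups of $E_1^\N$ and of $E_2^\N$ are reflexive.

On the other hand, the last term coming from $(N_j,N_{j+1}]$ has index at least $N_{j+1}/2$, and its value is $\ln N_{j+1}$. Hence, $a_n/\ln n$ and $a_n'/\ln n$ have finite lower limits, and neither $E_1$ nor $E_2$ is nuclear.

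Finally, merging the coordinates identifies $E_1\times E_2$ with $\Lambda_0(\{\ln n\}_{n\ge1})$. By Theorem~\ref{thm:D}, this space has a non-reflexive closed subgroup.
\end{proof}

\end{document}
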